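\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\parskip \medskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{question}{Question}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\hit}{t_{\mathrm{hit}}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\cov}{t_{\mathrm{cov}}}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\newcommand{\gap}{\mathrm{gap}}

\begin{document}

\title{A short proof of the spectral characterization\\ for concentration of the cover time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hermon showed that for reversible Markov chains whose average and maximal hitting times are comparable, and in particular for vertex-transitive graphs, the cover time concentrates exactly when its expectation is much larger than the inverse of the spectral gap. We give a short proof which uses only the strong Markov property and the spectral theorem for symmetric matrices. It yields a rate of concentration, and it establishes the non-concentration part of his theorem under the weaker hypothesis that he conjectured to suffice.
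\end{abstract}

\tableofcontents

\section{Introduction}

Whether a random time attached to a Markov chain is asymptotically deterministic can often be decided by comparing two time scales of the chain. For the cover time there are two criteria of this kind. One involves the maximal hitting time and is due to Aldous \cite{aldouscover}. The other involves the spectral gap and is due to Hermon \cite{hermon}, who derived it from the first. In this note we prove the second from scratch.

Let $P$ be an irreducible transition matrix on a finite set $V$ with $|V|\ge 2$, and let $\pi$ be its stationary distribution. As in \cite{hermon}, $(X_t)_{t\ge0}$ is the continuous-time chain that takes steps according to $P$ at rate $1$. The \emph{hitting time} of $y$ is $T_y:=\inf\{t\ge 0:X_t=y\}$ and the \emph{cover time} is $\tcov:=\max_y T_y$. Put
\[
\hit:=\max_{x,y}\E_x[T_y],\qquad \cov:=\max_x\E_x[\tcov].
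\]
When $P$ is reversible, $\gap$ denotes the smallest non-zero eigenvalue of $I-P$, and $\rel:=1/\gap$. For a sequence of chains, a superscript $(n)$ or an argument $(G_n)$ marks the $n$th chain.\footnote{For positive sequences, $a_n\lesssim b_n$ means that $a_n/b_n$ is bounded, and $a_n\asymp b_n$ means that $b_n/a_n$ is bounded too.}

Aldous' criterion says that $\tcov^{(n)}/\cov^{(n)}\to1$ in distribution whenever $\cov^{(n)}/\hit^{(n)}\to\infty$. Hermon found that under transitivity it is enough to compare $\cov$ with $\rel$, which can be far smaller than $\hit$.

\begin{theorem}[Hermon \cite{hermon}]\label{t:1}
For simple random walk on finite connected vertex-transitive graphs $G_n$ whose sizes tend to infinity, the condition $\gap(G_n)\cov(G_n)\to\infty$ is necessary and sufficient for $\tcov(G_n)/\cov(G_n)$ to converge to $1$ in distribution.
\end{theorem}

The general form of the result is stated in terms of the \emph{average hitting time}
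\[
\alpha:=\sum_y\pi(y)\alpha_y,\qquad\text{where}\qquad \alpha_y:=\E_\pi[T_y].
\]
Writing $\alpha_*:=\max_y\alpha_y$, we always have $\alpha\le\alpha_*\le\hit\le\cov$.

\begin{theorem}\label{t:2}
The following hold for every sequence of finite irreducible reversible Markov chains.
\begin{itemize}
\item[(a)] Suppose that $\alpha^{(n)}\asymp\hit^{(n)}$. Then $\gap^{(n)}\cov^{(n)}\to\infty$ is necessary and sufficient for $\tcov^{(n)}/\cov^{(n)}$ to converge to $1$ in distribution from every sequence of initial states.
\item[(b)] Suppose that $\alpha^{(n)}\asymp\cov^{(n)}$. Then
\begin{equation}\label{e:nonconc}
\max_{v\in V^{(n)}}\ \min_{x\in V^{(n)}}\ \sup_{C\ge1}\ -\frac1C\log\Pr_v\big[T_x>C\cov^{(n)}\big]\lesssim1,
\end{equation}
and there is no sequence of initial states from which $\tcov^{(n)}/\cov^{(n)}$ converges in distribution to a constant.
\end{itemize}
\end{theorem}

\begin{remark}
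This is Theorem 2 of \cite{hermon}, except that there (b) is proved under the stronger assumption $\min_x\alpha_x^{(n)}\asymp\cov^{(n)}$. The relaxation to $\alpha^{(n)}\asymp\cov^{(n)}$ is conjectured in \cite[Remark 1.1]{hermon}.\footnote{We follow the numbering of the arXiv version. In its display (1.1) the three extrema are printed as $\min_v\max_x\inf_C$, which is infinite if read literally (take $x=v$). Our \eqref{e:nonconc} is the form that the proof given there establishes.}
\end{remark}

Both theorems follow in a few lines from three inequalities about a single chain. The first compares $\cov$ with $\alpha$.

\begin{propo}\label{p:mean}
Every finite irreducible reversible chain satisfies
\begin{equation}\label{e:mean}
\cov\ge\frac{\alpha}{2}\log\frac{\alpha^2\,\gap}{4\alpha_*}
\qquad\text{and}\qquad
\cov\ge\frac{\alpha}{4}\log(\gap\,\cov).
\end{equation}
\end{propo}

The second is a quantitative form of Aldous' criterion.

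\begin{propo}\label{p:var}
For every finite irreducible chain, reversible or not, and every state $v$,
\begin{equation}\label{e:var}
\E_v\big[(\tcov-\cov)^2\big]\le2\,\hit\,\cov .
\end{equation}
\end{propo}

The third accounts for all of the non-concentration statements.

\begin{propo}\label{p:tail}
For every finite irreducible reversible chain and every state $v$, there is a state $x$ such that
\begin{equation}\label{e:tail}
\Pr_v[T_x>t]\ge\tfrac12e^{-t\,\gap}\qquad\text{for all }t\ge0.
\end{equation}
\end{propo}

\begin{example}\label{ex:complete}
On the complete graph with $n$ vertices, $\gap=n/(n-1)$ and $\alpha=(n-1)^2/n$, while $\tcov$ is a sum of independent exponential variables with means $(n-1)/k$, $1\le k<n$. Hence $\cov\sim n\log n\sim\alpha\log(\gap\,\cov)$, and the second bound in \eqref{e:mean} is sharp up to the factor $4$.
\end{example}

\subsection{Related work}

The proof in \cite{hermon} bounds the stationary measure of the set of states close to a given one by truncating a heat-kernel integral. It then extracts a set of mutually distant states, using the Paley--Zygmund inequality in the non-transitive case, and applies Matthews' bound \cite{matthews}. The passage from this to concentration and non-concentration is quoted from \cite{aldouscover}. For \eqref{e:nonconc} it uses the halting states of Lov\'asz and Winkler \cite{LW} and the complete monotonicity of stationary hitting times.

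We keep Hermon's plan of applying Matthews' bound to a set of mutually distant states. Zuckerman \cite{zuckerman} had earlier obtained lower bounds on $\cov$ from pairwise hitting times for rapidly mixing vertex-transitive graphs. Here the set comes from one use of the Poincar\'e inequality and one greedy pass through the states, the same for transitive and non-transitive chains. The identities in Lemma~\ref{l:K} are classical \cite{aldousfill}. Its variance bound is in the spirit of Aldous and Brown \cite{AB}; see also \cite[\S2]{BHT}, where the Poincar\'e inequality is applied to the quasi-stationary density. The ordering of the states that we use goes back to Coppersmith, Tetali and Winkler \cite{CTW}, and Kahn, Kim, Lov\'asz and Vu \cite{KKLV} used the underlying symmetry to bound cover times from below.

Proposition~\ref{p:var} is modelled on a variance bound of Aldous \cite[Lemma 1]{aldousweak} for processes whose expected remaining time never increases. The expected remaining cover time can increase, so we work with its maximum over the position of the chain, which cannot. For reversible chains, Zhai \cite{zhai} proved exponential concentration on the scale $\sqrt{\hit\cov}$ by means of the Gaussian free field.

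Proposition~\ref{p:tail} extends to all initial states a tail bound for one well-chosen initial state, which \cite{hermon} quotes from Basu, Hermon and Peres \cite{BHP}. The eigenfunction argument is standard, and the extension comes from running it at both extrema of the eigenfunction. A lower bound of order $\rel$ on the expected cover time appears already in \cite{zuckerman}.

None of the results just mentioned is assumed below.

\subsection{Organization of this note}

Section~\ref{s:open} records a question about the rate of concentration. Section~\ref{s:prelim} proves two basic facts about hitting times. In \S\ref{s:proofs} we deduce the theorems from the three propositions and then prove the propositions.

\section{An open problem}\label{s:open}

For vertex-transitive graphs our proof bounds the mean square of $\tcov/\cov-1$ by $16/\log(\gap\,\cov)$; see \eqref{e:rate}. In Example~\ref{ex:complete} the true order is the square of this. We do not know whether the complete graph is the worst case.

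\begin{question}
Is $\E[(\tcov/\cov-1)^2]\lesssim(\log(2+\gap\,\cov))^{-2}$ uniformly over finite connected vertex-transitive graphs?
\end{question}

\section{Hitting-times preliminaries}\label{s:prelim}

Let $L:=I-P$ and $\langle f,g\rangle:=\sum_x\pi(x)f(x)g(x)$. For a reversible chain $L$ is self-adjoint, and expanding $f$ in an orthonormal eigenbasis gives the Poincar\'e inequality $\mathrm{Var}_\pi f\le\rel\langle f,Lf\rangle$.

\begin{lemma}\label{l:K}
For a reversible chain, $K(x,y):=\alpha_y-\E_x[T_y]$ is symmetric in $x$ and $y$, and for every $x$,
\[
\sum_y\pi(y)K(x,y)=0,\qquad\sum_y\pi(y)K(x,y)^2\le\rel\,\alpha_x .
\]
\end{lemma}

\begin{proof}
Let $h_x(z):=\E_z[T_x]$. Conditioning on the first step shows that $Lh_x=1$ off $x$. Since $Lh_x$ has $\pi$-mean zero, $Lh_x=1-\mathbf 1_{\{x\}}/\pi(x)$. Therefore
\[
\langle h_y,Lh_x\rangle=\alpha_y-h_y(x)=K(x,y),
\]
and $K$ is symmetric. Thus $K(x,\cdot)=\alpha_x-h_x$. This function has mean zero, and its second moment is $\mathrm{Var}_\pi h_x\le\rel\langle h_x,Lh_x\rangle=\rel\,\alpha_x$.
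\end{proof}

For $S\subseteq V$ let $\tau_S:=\max_{y\in S}T_y$, with $\tau_\emptyset:=0$. The following textbook bound is included with its proof for completeness.

\begin{fact}[Matthews \cite{matthews}]\label{f:matthews}
Let $r>0$ and $\emptyset\ne A\subseteq V$. If $\E_x[T_y]\ge r$ for all distinct $x,y\in A$, then $\cov\ge r\log|A|$.
\end{fact}

\begin{proof}
Start the chain at some $x\in A$, and let $\emptyset\neq S\subseteq A\setminus\{x\}$. Some $y\in S$ is the last state of $S$ to be discovered with probability at least $1/|S|$. Whether this happens is known at time $\tau_{S\setminus\{y\}}$, when the chain is in $A\setminus\{y\}$. By the strong Markov property, $\E_x[\tau_S]\ge\E_x[\tau_{S\setminus\{y\}}]+r/|S|$. By induction, $\E_x[\tau_A]\ge r\sum_{k=1}^{|A|-1}1/k\ge r\log|A|$.
\end{proof}

\section{Proof of Theorems \ref{t:1}--\ref{t:2} and Propositions \ref{p:mean}--\ref{p:tail}}\label{s:proofs}

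We begin with the theorems, taking the propositions for granted, and drop the index $n$.

\begin{proof}[Proof of Theorem \ref{t:2}]
If $\gap\,\cov>1$, then by \eqref{e:var} and \eqref{e:mean}, for every $v$,
\begin{equation}\label{e:rate}
\E_v\Big[\Big(\frac{\tcov}{\cov}-1\Big)^2\Big]\le\frac{2\hit}{\cov}\le\frac{8\,\hit}{\alpha\log(\gap\,\cov)} .
\end{equation}
This gives sufficiency in (a).

Now suppose that $\gap\,\cov\le B<\infty$ along a subsequence. By \eqref{e:tail}, along this subsequence there is for each $v$ a state $x$ with
\begin{equation}\label{e:B}
\Pr_v[\tcov>C\cov]\ge\Pr_v[T_x>C\cov]\ge\tfrac12e^{-BC}\qquad\text{for all }C\ge1 .
\end{equation}
So $\tcov/\cov$ does not converge in distribution to a constant, whatever the initial states. This gives necessity in (a). In (b), the second bound in \eqref{e:mean} shows that $B:=\sup_n e^{4\cov/\alpha}<\infty$ works for the whole sequence, and by \eqref{e:B} the left side of \eqref{e:nonconc} is at most $B+\log2$.
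\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By transitivity, $\alpha_y=\alpha$ for all $y$, and the law of $\tcov$ does not depend on the initial vertex. Lemma~\ref{l:K} gives $\sum_z\pi(z)\E_x[T_z]=\alpha$ for all $x$. Averaging $\E_x[T_y]\le\E_x[T_z]+\E_z[T_y]$ over $z\sim\pi$, we get $\hit\le2\alpha$. So Theorem~\ref{t:2}(a) applies.
\end{proof}

\subsection{Proof of Proposition \ref{p:mean}}

Go through the states in order of non-increasing $\alpha_y$. Put $y$ into a set $A$, initially empty, unless some $x$ already in $A$ has $\E_x[T_y]\le\alpha/2$.

If $x$ entered $A$ before $y$ did, then $\E_x[T_y]>\alpha/2$. By the symmetry of $K$, also
\[
\E_y[T_x]=\E_x[T_y]+\alpha_x-\alpha_y>\alpha/2 .
\]
Hence $\cov\ge\frac\alpha2\log|A|$ by Fact~\ref{f:matthews}.

On the other hand, for every $y\in V$ there is an $x\in A$ with $\E_x[T_y]\le\alpha/2$ (take $x=y$ if $y\in A$). Hence
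\[
\alpha_y-\frac\alpha2\le\max_{x\in A}K(x,y)\le\Big(\sum_{x\in A}K(x,y)^2\Big)^{1/2}.
\]
Averaging over $y\sim\pi$ and using Jensen's inequality and Lemma~\ref{l:K}, we obtain
\[
\alpha/2\le(|A|\,\rel\,\alpha_*)^{1/2}.
\]
Thus $|A|\ge\alpha^2\gap/(4\alpha_*)$, which proves the first bound in \eqref{e:mean}. With $s:=\cov/\alpha$, that bound and $\alpha_*\le\cov$ give $\gap\,\cov\le(2s)^2e^{2s}\le e^{4s}$, which is the second. \qed

\subsection{Proof of Proposition \ref{p:var}}

Let $w(S):=\max_x\E_x[\tau_S]$. This is increasing in $S$, with $w(\emptyset)=0$ and $w(V)=\cov$. By waiting for the chain to hit $y$ and then for it to visit all of $S$, we see that
\begin{equation}\label{e:w}
w(S\cup\{y\})\le\hit+\E_y[\tau_S]\qquad\text{for all }S\subseteq V,\ y\in V.
\end{equation}
Let $U_t$ be the set of states not visited during $[0,t]$, so that $w(U_t)$ is non-increasing in $t$. For $0\le r<\cov$ define the stopping time
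\[
\sigma_r:=\inf\{t\ge0:w(U_t)\le r\}\le\tcov .
\]
At time $\sigma=\sigma_r$ the chain is visiting $X_\sigma$ for the first time, and $w(U_\sigma\cup\{X_\sigma\})>r$. (If $\sigma=0$, this holds because $U_0\cup\{X_0\}=V$.) By the strong Markov property and \eqref{e:w}, the conditional expectation of $\tcov-\sigma$ given the path up to time $\sigma$ is therefore at least $r-\hit$. Thus
\[
\E_v[\sigma_r]\le\E_v[\tcov]+\hit-r .
\]
The Markov property at time $t$ gives $\E_v[(\tcov-t)^+]\le\E_v[w(U_t)]$. Since $w(U_t)>r$ exactly when $t<\sigma_r$, Fubini's theorem yields
\begin{align*}
\tfrac12\E_v[\tcov^2]&=\int_0^\infty\E_v[(\tcov-t)^+]\,dt\le\int_0^\infty\E_v[w(U_t)]\,dt=\int_0^{\cov}\E_v[\sigma_r]\,dr\\
&\le\cov\,\E_v[\tcov]+\cov\,\hit-\tfrac12\cov^2 .
\end{align*}
This rearranges to \eqref{e:var}. \qed

\subsection{Proof of Proposition \ref{p:tail}}

Let $f\ne0$ be a real function with $Lf=\gap\cdot f$, so that $\E_z[f(X_t)]=e^{-t\,\gap}f(z)$ for all $z$ and $t$. Let $f$ attain its maximum at $a$ and its minimum at $b$. As $f$ has $\pi$-mean zero, $f(a)>0>f(b)$. By the strong Markov property at $T_b$, the event $\{T_b\le t\}$ makes a non-positive contribution to $\E_a[f(X_t)]$. Hence
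\[
e^{-t\,\gap}f(a)=\E_a[f(X_t)]\le f(a)\Pr_a[T_b>t],
\]
that is, $\Pr_a[T_b>t]\ge e^{-t\,\gap}$. Replacing $f$ by $-f$ exchanges the roles of $a$ and $b$, so given $v$ we may assume that $\Pr_v[T_a<T_b]\ge\frac12$. The strong Markov property at $T_a$ then gives
\[
\Pr_v[T_b>t]\ge\Pr_v[T_a<T_b]\,\Pr_a[T_b>t]\ge\tfrac12e^{-t\,\gap}\qquad\text{for all }t\ge0 .
\]
So we may take $x=b$. \qed

\begin{remark}
When $|V^{(n)}|\to\infty$, both theorems carry over to discrete time, with no laziness assumption. Let $N$ be the discrete cover time. Given the discrete path, $\tcov$ is a sum of $N$ independent exponential variables of mean $1$, and likewise for hitting times. So $\alpha$, $\hit$ and $\cov$ are unchanged, and $\E_v[(\tcov-N)^2]=\E_v[N]\le\cov$. Since $\cov\ge|V|-1\to\infty$, the statements about convergence in distribution transfer to $N/\cov$. In Theorem~\ref{t:2}(b) we have $\gap\to0$, and the last proof works with $(1-\gap)^t$ in place of $e^{-t\,\gap}$, which gives \eqref{e:nonconc} for all large $n$.
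\end{remark}

\end{document}
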